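# Interpolate and forward: a short proof of the Lee–Heath bound for multi-way relay networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Heath stated a lower bound on the sum degrees of freedom of a fully connected multi-way relay network whose users transmit without channel knowledge. We give a short, self-contained proof. Each relay antenna interpolates its received samples by a polynomial, then transmits the value of that polynomial at the current channel matrix. This proves a stronger bound whenever there are at least two relays. An explicit zero-forcing scheme covers the remaining single-relay case.

## 1. Model and results

### The model

We use the model of Lee and Heath [1]. There are $K\ge3$ single-antenna users and $L\ge1$ relays, and relay $\ell$ has $M_\ell\ge1$ antennas. Each user has an independent message for every other user.

- All nodes are half-duplex and have average power at most $P$.
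- A listening antenna receives the sum of the transmitted signals, weighted by complex gains, plus $\mathcal{CN}(0,1)$ noise. The gains are bounded, continuously distributed, and i.i.d. over links and time slots.
- A user's transmissions depend only on its own messages.
- The relays know the present and past gains. They do not share their received signals.
- For decoding, a user knows its *effective channel*, meaning the coefficients with which the data symbols appear in its received signals. This is assumed in [1, Remark 2] and used by the decoders there.

The sum degrees of freedom are $d_\Sigma=\liminf_{P\to\infty}C_\Sigma(P)/\log P$, where $C_\Sigma$ is the sum capacity. Put
$$S=\sum_\ell M_\ell^2,\qquad N=\sum_\ell M_\ell .$$

### What was known

The main theorem of [1] is the following inner bound.

**Theorem 1** ([1, Theorem 3]). *Let*
$$K_1=\Big\lfloor\sqrt{S-\tfrac34}+\tfrac32\Big\rfloor,\qquad K_2=\lfloor\sqrt S+2\rfloor,\qquad K_3=\lfloor\sqrt S+1\rfloor .$$
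*Then*
$$d_\Sigma\ \ge\ \min\left\{\frac K2,\ \max\left(\frac{K_1}{2},\ \frac{K_2(K_2-2)}{2K_2-3},\ \frac{K_3^2}{2K_3-1}\right)\right\}.\tag{1}$$

Earlier, Lee and Heath [2] showed that $d_\Sigma=K/2$ for one relay with at least $K-1$ antennas.

The only previous argument for Theorem 1 that I know is the one in [1]. It uses three constructions: interference neutralization, joint neutralization and alignment, and the relay-aided X-channel theorem of Tian and Yener [3]. Each requires solving a linear system that couples all the relays, and then showing that the desired signals still have full rank.

### What is new

We prove the following statement, which implies Theorem 1.

**Theorem 2.**

**(a)** *For every relay configuration,* $d_\Sigma\ge\frac12\min\{K,N+1\}$.

**(b)** *If there is one relay, with $N$ antennas, and $K\ge N+2$, then* $d_\Sigma\ge\dfrac{(N+1)^2}{2N+1}$.

The proof has no system of equations coupling the relays, and it uses no theorem on interference alignment. Apart from linear algebra, it needs only the point-to-point channel coding theorem. It also covers parameters for which the argument in [1] does not work (Section 5).

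Part (a) is stronger than needed. With the cut-set bound $d_\Sigma\le K/2$ from [1, Corollary 1], it shows that $K-1$ single-antenna relays attain the optimum $K/2$. The condition in [1] asks for $(K-1)(K-2)+1$ of them.

**Sources of the ideas.** The use of polynomial spaces whose dimension barely grows with the degree comes from Cadambe and Jafar [4]. Transferring polynomials from one hop to the next comes from the aligned network diagonalization of Shomorony and Avestimehr [5]. Their sources precode with monomials in the channel gains, which our users cannot do. The new step is to let the relays create the polynomials by interpolation, so that the users do no precoding. Exchange along a permutation, with self-interference cancelled by the receivers, appears in [6]. Part (b) combines the round-robin schedule of [2] with the idea from [3] of letting one user transmit together with the relay.

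### Theorem 2 implies Theorem 1

Let $m=\lfloor\sqrt S\rfloor$. The three terms in the maximum in (1) are
$$\frac{K_1}{2},\qquad \frac{(m+1)^2-1}{2m+1},\qquad \frac{(m+1)^2}{2m+1}.$$
Since $K_1<\sqrt S+\frac32<m+\frac52$, we have $K_1\le m+2$. Since also $2(m+1)^2\le(m+2)(2m+1)$, all three terms are at most $(m+2)/2$.

If $L\ge2$, then $S<N^2$. Hence $m+2\le N+1$, and (a) gives (1).

If $L=1$, then $\sqrt S=m=N$ and $K_1\le N+1$, so the maximum equals $(N+1)^2/(2N+1)$. Use (a) when $K\le N+1$, and (b) when $K\ge N+2$. ∎

## 2. Two standard facts

Call a random point of $\mathbb C^q$ *generic* if every fixed nonzero polynomial is almost surely nonzero there. A point with independent, continuously distributed coordinates is generic. This follows by induction on $q$, because a nonzero polynomial in one variable has finitely many roots.

**Lemma 3 (interpolation).** *Let $V$ be a $T$-dimensional space of polynomials, and let $Z_1,\dots,Z_T$ be independent generic points. Almost surely, $f\mapsto(f(Z_1),\dots,f(Z_T))$ is a bijection from $V$ to $\mathbb C^T$.*

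*Proof.* Condition on $Z_1,\dots,Z_{t-1}$, and consider the subspace of $V$ vanishing at these points. Any chosen nonzero member of it is almost surely nonzero at $Z_t$. So each new point lowers the dimension by one, and after $T$ points the kernel is zero. ∎

The second fact lets us ignore noise. A *linear scheme* carries $\sigma$ complex symbols, each with one sender and one recipient, over a fixed schedule of $\tau$ slots. Users send fixed linear combinations of their own symbols. In a first phase the relays listen. In a second phase each relay sends linear combinations of what it heard, with coefficients depending on the present and past gains.

The scheme *works* if, for almost all gains and without noise, each symbol is a linear function of its recipient's received signals and own symbols. This function may depend on all the gains. The proof below shows that the recipient needs only its effective channel.

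**Lemma 4 (noise).** *If a linear scheme works, then $d_\Sigma\ge\sigma/\tau$.*

*Proof.* After subtracting its own symbols, a user has $r=As+w$. Here $s$ lists the other users' symbols, $A$ is the known effective channel, and $w$ is noise. For each wanted symbol $s_i$, there is almost surely a row vector $v$ with $vA=e_i$, the $i$th unit row. The user takes the shortest such $v$, which it computes from $A$ alone.

Fix a threshold $B$. Let a relay stay silent whenever one of its coefficients is undefined or exceeds $B$ in modulus. Let the user declare an erasure if, for the resulting $A$, the vector $v$ does not exist or has $\|v\|>B$. All erasure probabilities are at most some $\varepsilon_B$, where $\varepsilon_B\to0$ as $B\to\infty$.

When there is no erasure, the user obtains $vr=s_i+vw$. The gains and coefficients are bounded, so there is a constant $\kappa$, depending on $B$ but not on $P$, such that:

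- given the gains, $vw$ has mean square at most $\kappa$;
- symbols of power $\rho$ produce transmit powers at most $\kappa(\rho+1)$.

Take $\rho=P/\kappa-1$, with $P$ large. The erasures and the noise are independent of all the data. Repeating the scheme therefore gives each symbol position its own memoryless channel. A Gaussian input to this channel has mutual information at least $(1-\varepsilon_B)\log(\rho/\kappa)$. The channel coding theorem gives $d_\Sigma\ge(1-\varepsilon_B)\sigma/\tau$. Let $B\to\infty$. ∎

From now on there is no noise, and events of probability zero are ignored.

## 3. Proof of Theorem 2(a)

Let $n=\min\{K,N+1\}$. Use $n$ users, indexed modulo $n$, and any $n-1$ relay antennas. User $j+1$ will send to user $j$.

### The downlink we would like

When the users send $x\in\mathbb C^n$, the antennas hear $y=Hx$, where $H$ is the $(n-1)\times n$ uplink matrix, with columns $h_i$. Define an $n\times(n-1)$ matrix $C$, with rows $c_j$, by
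$$c_jh_{j+1}=1,\qquad c_jh_i=0\quad(i\ne j,\,j+1).\tag{2}$$
Then
$$c_jy=x_{j+1}+(c_jh_j)\,x_j .\tag{3}$$
User $j$ knows $x_j$, so it is enough to deliver $c_jy$ to user $j$. If the downlink matrix happened to equal $C$, the antennas could simply forward $y$.

We check that $C$ is well defined and generic. Call $H$ or $C$ *regular* if all its minors of order $n-1$ are nonzero. For regular $H$, the equations (2) form an invertible system for each $c_j$. They therefore define $C=C(H)$ as a rational function of $H$.

Every regular $C$ arises from a regular $H$. Indeed, given such a $C$, the same equations form an invertible system for each $h_i$. Applying $c_j$ to a relation $\sum_i\alpha_ih_i=0$ gives $\alpha_{j+1}=-(c_jh_j)\alpha_j$. So if one $\alpha_j$ vanishes they all do, which means that $H$ is regular.

Regular matrices are dense. Hence, for each nonzero polynomial $p$, the rational function $p(C(H))$ is not identically zero. Since $H$ is generic, $C(H)$ is generic too.

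### The scheme

Let $X=(X_{ja})$ be an $n\times(n-1)$ matrix of $q=n(n-1)$ indeterminates. Let $\mathcal P_D$ be the space of polynomials in $X$ of total degree at most $D$. Its dimension is $T_D=\binom{D+q}{q}$.

**Uplink.** In each slot $t=1,\dots,T_D$, every user $i$ sends a fresh symbol $x_i[t]$, and antenna $a$ hears $y_a[t]$. The points $C[t]=C(H[t])$ are independent and generic. By Lemma 3, antenna $a$ can compute the unique $f_a\in\mathcal P_D$ with
$$f_a(C[t])=y_a[t]\qquad(t=1,\dots,T_D).$$
This is a linear operation on that antenna's own samples.

**Downlink.** In each of the next $T_{D+1}$ slots, the users listen and antenna $a$ sends $f_a(G)$, where $G$ is the current $n\times(n-1)$ downlink matrix. User $j$ receives $F_j(G)$, where
$$F_j(X)=\sum_a X_{ja}\,f_a(X)\ \in\ \mathcal P_{D+1}.$$

**Decoding.** By Lemma 3, these $T_{D+1}$ values determine $F_j$ linearly. They therefore determine, for every $t$,
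$$F_j(C[t])=\sum_a C_{ja}[t]\,y_a[t]=c_j[t]\,y[t].$$
By (3), user $j$ recovers every $x_{j+1}[t]$.

The scheme works, so Lemma 4 gives, for every $D$,
$$d_\Sigma\ \ge\ \frac{n\,T_D}{T_D+T_{D+1}}=\frac{n}{2+q/(D+1)}.$$
Letting $D\to\infty$ gives $d_\Sigma\ge n/2$. ∎

## 4. Proof of Theorem 2(b)

Let $n=N+1$, and use the users $0,1,\dots,n$. User $0$ only transmits. The indices $i,j,k$ below range over $1,\dots,n$. We deliver $n^2$ symbols in $2n-1$ slots. The relay has $n-1$ antennas, so in each slot any $n-1$ of the users' channel vectors to it, or from it, form a basis.

**Phase 1 ($n$ slots).** In slot $k$, user $k$ and the relay listen. User $0$ sends $s_{k0}$, and each user $i\ne k$ sends $s_{ki}$. All $n$ of these symbols are meant for user $k$, who receives one nonzero linear equation in them.

Write this slot's uplink vector from user $0$ as $h_0=\sum_{i\ne k}\alpha_{ki}h_i$, where every $\alpha_{ki}\ne0$. The relay hears $\sum_{i\ne k}(\alpha_{ki}s_{k0}+s_{ki})h_i$, so it learns
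$$u_{ki}=s_{k0}+s_{ki}/\alpha_{ki}\qquad(i\ne k).$$
Put also $u_{kk}=s_{k0}$. Then $u_{k1},\dots,u_{kn}$ are an invertible linear transform of the $n$ symbols that user $k$ wants.

**Phase 2 ($n-1$ slots).** Users $1,\dots,n$ listen. In the current slot, let $b_j$ be the gain from user $0$ to user $j$, and let $g_j$ be the row of gains from the relay to user $j$. For each $k$, the relay finds $z_k\in\mathbb C^{n-1}$ from the invertible system
$$g_jz_k=b_ju_{kj}\qquad(j\ne k).$$
The relay sends $-\sum_kz_k$, and user $0$ sends $\sum_ks_{k0}$. User $j$ receives
$$\sum_k\,(b_js_{k0}-g_jz_k).$$

Each term with $k\ne j$ equals $-b_js_{kj}/\alpha_{kj}$. User $j$ sent $s_{kj}$ itself, so it subtracts these terms.

For the remaining term, write $\sum_i\lambda_ig_i=0$ with $\lambda_j=1$. Every $\lambda_i$ is nonzero, and
$$b_js_{j0}-g_jz_j=\sum_i\lambda_ib_i\,u_{ji}.$$
Condition on all earlier gains and on the current $g_i$. The coefficients $\lambda_ib_i$ are then independent and continuously distributed. So the coefficient vector almost surely lies outside the span of user $j$'s earlier equations, of which there are fewer than $n$.

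After Phase 2, each user $j$ has $n$ independent equations and recovers its $n$ symbols. Lemma 4 gives
$$d_\Sigma\ \ge\ \frac{n^2}{2n-1}=\frac{(N+1)^2}{2N+1}.\qquad∎$$

This completes the proofs of Theorems 2 and 1.

## 5. Comparison with the original argument

Nothing above depends on this section. The schemes in [1] use short blocks, whereas our scheme for (a) approaches its rate as the block length grows. This does not affect $d_\Sigma$, but one might hope to get a shorter proof by trimming the original argument. That would not prove Theorem 1 in full, for two reasons. Both refer to the appendix of the arXiv text of [1].

**The third construction needs more users than the theorem provides.** It splits the users into disjoint sets of senders and receivers. It therefore reaches $K_3^2/(2K_3-1)$ only when $K\ge2K_3$. For $K=3$ and one single-antenna relay, (1) asserts $4/3$, while the three constructions give at most $1$. Theorem 2(b) covers this case.

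**Counting unknowns does not give the required rank.** Take $K=15$ and two relays with $10$ antennas each. Then $S=200$ and $K_1=15$, and (1) asserts $15/2$. With $15$ users, the second and third constructions give at most $195/27$ and $49/13$. Both are less than $15/2$, so the first construction is needed.

In that construction, $14$ users send to user $k$ in one slot. In each relay slot, relay $\ell$ applies a $10\times10$ matrix $V_\ell$ to the vector it heard. The neutralization condition is
$$G_1V_1H_1+G_2V_2H_2=\Delta,\qquad\Delta\text{ diagonal}.\tag{4}$$
Here $H_\ell$ is the $10\times14$ uplink matrix from those senders, and $G_\ell$ is the $14\times10$ downlink matrix to them. There are $200$ unknowns and $182$ homogeneous equations, so nonzero solutions exist. It is then asserted in [1] that user $k$ obtains a system of rank $14$. In fact, almost surely no choice of solutions achieves this.

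To see why, let the four rows of $U$ be a basis of the left kernel of $G_1$, and let the four columns of $W$ be a basis of $\ker H_2$. By (4),
$$0=U\Delta W=\sum_{i=1}^{14}\Delta_{ii}\,U_iW_i,$$
where $U_i$ is column $i$ of $U$ and $W_i$ is row $i$ of $W$. Linear independence of the fourteen $4\times4$ matrices $U_iW_i$ is a Zariski-open condition on the two kernels. It holds when these matrices are distinct matrix units, so it holds almost surely. Hence $\Delta=0$.

Now let $x\in\ker H_1$. Equation (4) gives $G_2V_2H_2x=0$. Since $G_2$ is injective, $V_2H_2x=0$. Thus, in every relay slot, both relays' outputs vanish on the same four-dimensional space $\ker H_1$. Together with its one direct observation, user $k$ has a system of rank at most $10+1<14$.

Theorem 2(a) gives $15/2$ for this network.
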